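\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\proj}{\mathbb P}
\newcommand{\shfO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\cSW}{\mathcal{SW}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Coeff}{\operatornamewithlimits{Coeff}}
\newcommand{\Res}{\operatornamewithlimits{Res}}
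\newcommand{\ve}{\varepsilon}
\newcommand{\inst}{^{\mathrm{inst}}}

\begin{document}
\title[Donaldson = Seiberg-Witten from twisting]
{Donaldson = Seiberg-Witten\\ from Mochizuki's formula and twisting by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ottsche, Nakajima and Yoshioka showed that Mochizuki's formula implies Witten's conjecture and the superconformal simple type condition. Their theorem applies to complex projective surfaces, and to any $4$-manifold of simple type for which the formula is assumed. We give a short proof. The coefficients in the formula are determined by one integral over the surface, together with the fact that tensoring with a line bundle does not change a moduli space of stable sheaves. The same invariance removes the superconformal point. No Seiberg-Witten curve, blow-up equation for the partition function, or computer calculation is needed.
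\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a closed connected oriented smooth $4$-manifold whose first Betti number vanishes and whose $b_+$ is odd and at least $3$. In terms of its Euler number $e(X)$ and signature $\sigma(X)$, put
\[
 \chi=\frac{e(X)+\sigma(X)}4=\frac{1+b_+}2,\qquad
 \kappa=2e(X)+3\sigma(X),\qquad \nu=\chi-\kappa .
\]
For a projective surface, $\chi=\chi(\shfO_X)$ and $\kappa=(K_X^2)$. We assume that $X$ has \emph{SW-simple type}, which means that $(c^2)=\kappa$ for every Seiberg-Witten class $c$. Witten \cite{Witten} conjectured that $X$ then has simple type in the sense of Kronheimer and Mrowka (\emph{KM-simple type}), and that its Donaldson series is
\begin{equation}\label{eq:Witten}
 \mathscr D^\xi(\alpha)=(-1)^\chi\,2^{2-\nu}\,e^{(\alpha^2)/2}
 \sum_c \SW(c)\,(-1)^{(\xi,\xi+c)/2}\,e^{(c,\alpha)}
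\end{equation}
for $\xi\in H^2(X,\Z)$ and $\alpha\in H_2(X)$. Mari\~no, Moore and Peradze conjectured that $X$ also has the following property.

\begin{Definition}[\cite{MMP}]\label{def:scs}
$X$ has \emph{superconformal simple type} if, for an integral lift $K$ of $w_2(X)$,
\[
 \sum_c(-1)^{(K,K+c)/2}\SW(c)\,(c,\alpha)^r=0
 \qquad\text{for all $\alpha$ and all $0\le r\le\nu-4$}.
\]
\end{Definition}

The condition is empty if $\nu\le3$. Another choice of $K$ changes the sum only by a sign.

Two approaches to these conjectures have been developed. The first, suggested by Pidstrigach and Tyurin \cite{PT}, uses $\mathrm{SO}(3)$-monopoles. Feehan and Leness \cite{FL1,FL2,FL3} obtained both conjectures in this way, under a hypothesis on gluing maps. The second starts from Mochizuki's formula \cite{Moc}, which writes the Donaldson invariants of a projective surface in terms of Seiberg-Witten invariants and integrals over Hilbert schemes of points. G\"ottsche, Nakajima and Yoshioka \cite{GNY} evaluated these integrals. They conjectured that the formula persists for smooth $4$-manifolds (Conjecture~\ref{con:GNY} below), and proved the following.

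\begin{Theorem}[\cite{GNY}]\label{thm:main}
Suppose that $X$ is a complex projective surface, or that Conjecture~\ref{con:GNY} holds for $X$. Then $X$ has KM-simple type, satisfies \eqref{eq:Witten}, and has superconformal simple type.
\end{Theorem}

Their proof identifies the integrals with derivatives of Nekrasov's partition function with one fundamental matter. These are computed from blow-up equations, vanishing theorems for perverse coherent sheaves, a computer expansion, and elliptic functions on the Seiberg-Witten curve. The outcome is a rational differential on $\proj^1$. One of its residues is Witten's formula. Another, at the superconformal point, is shown to vanish after the sum rules have been established by an induction. Recently Kool, Manschot and Thomas \cite{KMT} simplified the proof of Mochizuki's formula itself. Our subject is the passage from that formula to Theorem~\ref{thm:main}.

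We reach the differential directly. In a suitable variable $v$, Mochizuki's formula says that an invariant is the constant term of $v^Ng(v)$, where $g$ is a Laurent series in $1/v$ and $N>0$ is the Euler characteristic of the sheaves. Consider sheaves of fibre degree one on an elliptic surface. Twisting by a fibre replaces $N$ by $N+1$, and changes neither $g$ nor the invariant. Hence $(v-1)g(v)$ \emph{is a polynomial}. In the cases we need, this polynomial has degree at most one, so it can be read off from the Hilbert scheme of one point. Three surfaces suffice to find all the universal series (Theorem~\ref{thm:series}), and we do not need to know their Donaldson invariants.

The superconformal point is $v=3$. The residue there is $3^N$ times a polynomial in $\xi$. It must stay bounded under twisting, so it is zero. This proves Witten's formula without the sum rules. The sum rules then follow from the computation of a residue at a pole of order at most two.

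Several ideas are borrowed. Moving the residue to the other poles is due to G\"ottsche and Zagier \cite{GZ} and to \cite{GNY}. That the sum rules come from invariance under $\xi\mapsto\xi+2\eta$ is an insight of \cite{GNY}. Universal coefficients were determined from examples and blow-ups by G\"ottsche \cite{Go} and by Feehan and Leness \cite{FL1,FL3}; the latter use known cases of Witten's formula and obtain difference equations for the remaining coefficients. The choice $L=0$ in Proposition~\ref{prop:scs} is also made in \cite{FL2}. Finding a universal series from the vanishing of a range of coefficients is the method by which Voisin \cite{Vo} and Marian, Oprea and Pandharipande \cite{MOP} proved Lehn's conjecture.

We take as known the standard facts listed in \S\ref{sec:prelim}, Mochizuki's formula, and the universality of integrals over Hilbert schemes. No result proved in \cite{GNY} is used. The proof of Theorem~\ref{thm:main} occupies \S\S\ref{sec:Moc}--\ref{sec:comp}. In \S\ref{sec:Nek} we recover the expression by the partition function, which shows that Conjecture~\ref{con:GNY} is the conjecture made in \cite{GNY}. As there, it remains an assumption for non-algebraic $X$.

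\section{Preliminaries -- Donaldson and Seiberg-Witten invariants}\label{sec:prelim}

We identify homology with cohomology by Poincar\'e duality. The letter $K$ denotes the canonical class if $X$ is projective, and a fixed integral lift of $w_2(X)$ otherwise. In both cases $(K,K)\equiv\sigma(X)\equiv\kappa \pmod 8$. We write $\widehat X$ for the blow-up of $X$ at a point and $C$ for the exceptional class. Blowing up preserves $\chi$ and raises $\nu$ by one.

\subsection{Donaldson invariants}
Let $p$ be the class of a point. Call $d\ge0$ \emph{admissible} for $\xi$ if $d=4c_2-(\xi^2)-3\chi$ for an integer $c_2$. For such $d$ we collect the Donaldson invariants of degree $d$ into
\[
 D^\xi_d=\sum_{k+2l=d}D^\xi(\alpha^kp^l)\frac{x^l}{k!\,l!}.
\]
It is unchanged by $\xi\mapsto\xi+4\eta$. KM-simple type means that $\partial_x^2-4$ annihilates $\sum_dD^\xi_d$, and then $\mathscr D^\xi=(1+\frac12\partial_x)\sum_dD^\xi_d\,|_{x=0}$. We use the two lowest blow-up relations (see \cite{FS}):
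\begin{equation}\label{eq:blowup}
 D_{\widehat X}^{\xi+C}(C\,\alpha^kp^l)=D_X^\xi(\alpha^kp^l),\qquad
 D_{\widehat X}^{\xi}(C^4\alpha^kp^l)=-2D_X^\xi(\alpha^kp^l).
\end{equation}

\subsection{Complex projective surfaces}\label{subsec:complex}
Let $X$ be projective, $H$ ample, and $\xi$ a class of type $(1,1)$ with $(\xi,H)$ odd. Then semistable sheaves of rank $2$ with Chern classes $\xi,c_2$ are slope stable. Their moduli space $M_H(\xi,d)$ has a universal sheaf $\mathcal E$ and a virtual class of dimension $d$. With $\mu(\gamma)=(c_2(\mathcal E)-\frac14c_1(\mathcal E)^2)/\gamma$, put
\[
 I^\xi_d=(-1)^{(\xi,\xi+K)/2}\int_{[M_H(\xi,d)]^{\mathrm{vir}}}e^{\mu(\alpha+xp)} .
\]
Tensoring with a line bundle $\eta$ preserves slope stability, the obstruction theory and $\mu$. Therefore
\begin{equation}\label{eq:twist}
 I^{\xi+2\eta}_d=(-1)^{(\eta,K)}I^\xi_d .
\end{equation}

If $M_H(\xi,d)$ has the expected dimension, then $I^\xi_d=D^\xi_d$ \cite{Li,Mor1}. This can always be arranged on a blow-up. Namely, after blowing up a large number $r$ of suitable points, with exceptional classes $C_i$, the space $M_{\ell H-\sum C_i}(\xi,d+4r)$ has the expected dimension for $\ell\gg0$ \cite[\S1.1 and Appendix]{GNY1}.

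\subsection{Seiberg-Witten invariants}\label{subsec:SW}
A sum over $c$ is the finite sum over spin${}^c$ structures with nonzero invariant $\SW(c)$, where $c$ stands for the first Chern class. We have $c\equiv K\pmod 2$ and $\SW(-c)=(-1)^\chi\SW(c)$. The classes of $\widehat X$ are the $c\pm C$, with invariant $\SW(c)$. A projective surface has SW-simple type, and its classes are of the form $c=2\xi_1-K$ for line bundles $\xi_1$.

Fix relatively minimal elliptic surfaces $X_2$ and $X_3$ over $\proj^1$ with a section, having $\chi=2$ and $\chi=3$. Thus $X_2$ is a $K3$ surface. With $f$ the fibre class, the nonzero invariants are as follows. See \cite{Mor2,FM} for all these facts.
\[
\begin{array}{c|c|c|c|l}
 X&\chi&\kappa&K&\\ \hline
 X_2&2&0&0&\SW(0)=1\\
 X_3&3&0&f&\SW(-f)=1,\quad \SW(f)=-1\\
 \widehat X_2&2&-1&C&\SW(-C)=\SW(C)=1
\end{array}
\]

\subsection{Witten's conjecture}\label{subsec:Witten}
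Give $\alpha$ degree $1$ and $x$ degree $2$, and let $[\ ]_d$ denote the part of degree $d$. Let $W^\xi$ be $e^{2x}$ times the right hand side of \eqref{eq:Witten}. We will prove
\begin{equation}\label{eq:W}
 D^\xi_d=[W^\xi]_d\qquad\text{for all admissible $d$}.
\end{equation}
This gives KM-simple type, because $\partial_xW^\xi=2W^\xi$. It also shows that $\mathscr D^\xi$ is the sum of the terms of $W^\xi|_{x=0}$ whose degree is congruent to $(\xi^2)+\chi$ modulo $2$. By the symmetry $c\mapsto-c$ there are no other terms, so \eqref{eq:Witten} follows.

From \S\ref{subsec:SW} we get
\[
 W^{\xi+C}_{\widehat X}(\alpha+zC)=W_X^\xi(\alpha)\,e^{-z^2/2}\sinh z,\qquad
 W^{\xi}_{\widehat X}(\alpha+zC)=W_X^\xi(\alpha)\,e^{-z^2/2}\cosh z .
\]
As $e^{-z^2/2}\cosh z=1-2z^4/4!+\cdots$, both sides of \eqref{eq:W} satisfy \eqref{eq:blowup}.

\subsection{Superconformal simple type}\label{subsec:scs}
Put $\epsilon(c)=(-1)^{(K,K+c)/2}$ and
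\[
 \cSW(\alpha)=\sum_c\epsilon(c)\SW(c)\,e^{(c,\alpha)} .
\]
Since $\epsilon(-c)=(-1)^\kappa\epsilon(c)$, we have
\begin{equation}\label{eq:parity}
 \cSW(-\alpha)=(-1)^\nu\cSW(\alpha).
\end{equation}
Definition~\ref{def:scs} asks that $\cSW$ vanish at $0$ to order at least $\nu-3$. This holds for $X$ if and only if it holds for $\widehat X$, because $\cSW_{\widehat X}(\alpha+zC)=2\sinh z\cdot\cSW_X(\alpha)$.

\section{Mochizuki's formula and the universal series}\label{sec:Moc}

\subsection{Mochizuki's formula}
For line bundles $\xi_1,\xi_2$ on a projective surface $X$, written additively, set
\[
 \xi=\xi_1+\xi_2,\qquad L=\xi-K,\qquad c=2\xi_1-K,\qquad \delta=\xi_2-\xi_1=L-c .
\]
Let $\mathcal Z_i\subset X\times X^{[n_1]}\times X^{[n_2]}$ be the two universal subschemes, $\cI_i$ their ideal sheaves, and $\pi$ the projection along $X$. Put $\xi_i^{[n_i]}=\pi_*\shfO_{\mathcal Z_i}(\xi_i)$ and $\bar\mu(\gamma)=([\mathcal Z_1]+[\mathcal Z_2])/\gamma$. Let $e^s$ be a character of a trivially acting $\C^*$, with first Chern class $s$, and let $\Eu$ be the equivariant Euler class. The class
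\[
 \cN=\bigl(H^*(\delta)-\Ext^*_\pi(\cI_1,\cI_2(\delta))\bigr)e^s
 +\bigl(H^*(-\delta)-\Ext^*_\pi(\cI_2,\cI_1(-\delta))\bigr)e^{-s},
\]
in which a star means the alternating sum, has rank $2(n_1+n_2)$. Define
\[
 Z(s)=\sum_{n_1,n_2\ge0}\Bigl(\frac qs\Bigr)^{n_1+n_2}\int_{X^{[n_1]}\times X^{[n_2]}}
 \frac{\Eu(\xi_1^{[n_1]})\Eu(\xi_2^{[n_2]}e^s)}{\Eu(\cN)}\,e^{\bar\mu(\alpha+xp)},
 \qquad Z=Z(1).
\]
This definition makes sense for every projective surface. By counting degrees, $Z(s)$ is obtained from $Z$ by the substitution $(q,\alpha,x)\mapsto(q/s^4,s\alpha,s^2x)$.

For admissible $d$ we need two integers,
\begin{equation}\label{eq:Nn}
 N=\chi+\frac{(L^2)+\nu-d}4,\qquad n=\frac{d+(\delta^2)+3\chi}4 .
\end{equation}
By Riemann-Roch $N$ is the Euler characteristic of the sheaves in $M_H(\xi,d)$, while $n=c_2-(\xi_1,\xi_2)$. Conversely, $d\ge0$ is admissible as soon as $N$ is an integer.

\begin{Theorem}[{\cite[Th.~1.4.6]{Moc}}]\label{thm:Moc}
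Let $X$ be projective with $b_1=0$ and $p_g>0$. Suppose that $N>0$, and that $(\xi,H)$ is odd, greater than $2(K,H)$, and greater than $(c+K,H)$ for all Seiberg-Witten classes $c$. Then
\begin{multline*}
 \int_{[M_H(\xi,d)]^{\mathrm{vir}}}e^{\mu(\alpha+xp)}\\
 =-2^{1-N}\sum_c\SW(c)\Coeff_{s^0q^n}
 \Bigl(s^{\chi+\chi(\delta)}(-s)^{\chi(-\delta)}e^{-s(\delta,\alpha)/2-s^2x/4}Z(s)\Bigr).
\end{multline*}
\end{Theorem}

Here $\chi(\pm\delta)=\chi+(\delta,\delta\mp K)/2$. The normalization is that of \cite[\S2]{GK1}, except that our $s$ is twice the variable used there and we have separated the factor with $n_1=n_2=0$.

A term of degree $d'$ in the coefficient of $q^n$ carries the power $s^{(\delta^2)+3\chi-4n+d'}=s^{d'-d}$. Also, writing $\delta=\xi-2\xi_1$ shows that $(-1)^{\chi(-\delta)}=(-1)^{\chi+(\xi,\xi+K)/2}\epsilon(c)$. So the theorem says that $I^\xi_d=\Phi^\xi_d$, where
\begin{equation}\label{eq:Phi}
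 \Phi^\xi_d=(-1)^{\chi+1}2^{1-N}\sum_c\epsilon(c)\SW(c)
 \Coeff_{q^n}\bigl[e^{-(\delta,\alpha)/2-x/4}Z\bigr]_d .
\end{equation}

\subsection{Universality}\label{subsec:univ}
We use the universality theorem of Ellingsrud, G\"ottsche and Lehn \cite[\S4]{EGL} in the following form. See \cite[\S5]{GNY1} for its extension to two Hilbert schemes and $\mu$-classes, and \cite[\S2.2]{GK2} for the present integrand.

\begin{Proposition}\label{prop:univ}
For every projective surface and all $\xi_1,\xi_2,\alpha,x$, the series $\log Z$ is a linear combination of
\[
 (L^2),\ (L,c),\ (c^2),\ (L,K),\ (c,K),\ \kappa,\ \chi,\ x,\ (\alpha^2),\ (L,\alpha),\ (c,\alpha),\ (K,\alpha)
\]
with universal coefficients in $q\,\Q[[q]]$.
\end{Proposition}

These twelve functions are linearly independent already on the pair of surfaces $\proj^2$ and $\proj^1\times\proj^1$, so the coefficients are unique. When $(c^2)=\kappa$ we write
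\begin{multline}\label{eq:Z}
 Z=Y^{(L^2)}\,Y_{Lc}^{(L,c)}\,Y_{LK}^{(L,K)}\,Y_{cK}^{(c,K)}\,Y_\kappa^{\kappa}\,Y_\chi^{\chi}\\
 \times\exp\bigl(y_xx+y_\alpha(\alpha^2)+y_L(L,\alpha)+y_c(c,\alpha)+y_K(K,\alpha)\bigr),
\end{multline}
where the capital letters are series with constant term $1$ and the small ones have no constant term.

Formulas \eqref{eq:Nn}, \eqref{eq:Phi} and \eqref{eq:Z} define $\Phi^\xi_d$ for a smooth $4$-manifold of SW-simple type as well. The numbers $N$ and $n$ are still integers, because $(K,K)\equiv\kappa\pmod 4$ and $\delta\equiv\xi\pmod 2$.

\begin{Conjecture}[{\cite[Conj.~4.5]{GNY}}]\label{con:GNY}
$D^\xi_d=\Phi^\xi_d$ whenever $d$ is admissible and $N>0$.
\end{Conjecture}

In \cite{GNY} the overall sign is left open, and we have fixed it as in the projective case. If one assumes only $D^\xi_d=\pm\Phi^\xi_d$, our proof gives the sum rules unchanged and \eqref{eq:W} up to that sign.

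\subsection{Lower terms}
We evaluate just one integral.

\begin{Lemma}\label{lem:one}
The coefficient of $q$ in $Z$ is
\[
 -(L^2)+4(L,c)-3(c^2)-\kappa-x-\tfrac12(\alpha^2)+(L,\alpha)-2(c,\alpha).
\]
\end{Lemma}

\begin{proof}
There are two components, both equal to $X$, and on each $\bar\mu(\gamma)=\gamma$. For $(n_1,n_2)=(1,0)$, Serre duality shows that $\cN$ is a sum of two line bundles with classes $s+\delta-K$ and $-s-\delta$. For $(0,1)$ the classes are $s+\delta$ and $-s-\delta-K$. Since $\xi_2=\xi_1+\delta$, the coefficient is
\[
 -\int_X\frac{e^{\alpha+xp}}{1+\delta}\Bigl(\frac{\xi_1}{1+\delta-K}+\frac{1+\delta+\xi_1}{1+\delta+K}\Bigr)
 =-\int_Xe^{\alpha+xp}\,\frac{1+L}{(1+\delta)^2-K^2}.
\]
The last fraction is $1+(L-2\delta)+(3\delta^2-2L\delta+K^2)$. Substitute $\delta=L-c$.
\end{proof}

\subsection{The variable $v$}
We rewrite \eqref{eq:Phi} so that $(L^2)$ enters only through $N$. From \eqref{eq:Nn} and $(c^2)=\kappa$ we obtain
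\begin{equation}\label{eq:elim}
 (L^2)=4N+d+\kappa-5\chi,\qquad 2n=2N+d-\nu-(L,c).
\end{equation}
With $q=t^2$, this gives
\[
 2^{-N}q^{-n}Y^{(L^2)}=\Bigl(\frac{Y^4}{2t^2}\Bigr)^N\Bigl(\frac Yt\Bigr)^{d+\kappa}
 \Bigl(\frac t{Y^5}\Bigr)^\chi t^{(L,c)} .
\]
The factor $(Y/t)^d$ can be absorbed by rescaling $\alpha$ and $x$. We therefore introduce the following Laurent series in $t$:
\begin{gather*}
 v=\frac{Y^4}{2t^2},\qquad \lambda=tY_{Lc},\qquad
 G_\kappa=\frac{YY_\kappa}t,\qquad G_\chi=\frac{tY_\chi}{Y^5},\\
 U=\frac{Y^2}{t^2}\bigl(y_x-\tfrac14\bigr),\qquad T=\frac{Y^2}{t^2}\,y_\alpha,\\
 S_L=\frac Yt\bigl(y_L-\tfrac12\bigr),\qquad S_c=\frac Yt\bigl(y_c+\tfrac12\bigr),\qquad S_K=\frac Yt\,y_K .
\end{gather*}
We have $\C((q))=\C((1/v))$. Let $\CT$ denote the coefficient of $v^0$. By the invariance of residues, $\Coeff_{q^0}g=\CT(Jg)$ for $g\in\C((q))$, where
\[
 J=-\frac{d\log q}{d\log v}=1+O(t^2).
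\]
Now \eqref{eq:Phi} reads
\begin{equation}\label{eq:CT}
 \Phi^\xi_d=2(-1)^{\chi+1}\CT\bigl(v^NJ\,\Theta\bigr),
\end{equation}
where $\Theta\in\C((q))$ is given by
\begin{multline}\label{eq:Theta}
 \Theta=G_\kappa^{\kappa}\,G_\chi^{\chi}\,Y_{LK}^{(L,K)}
 \sum_c\epsilon(c)\SW(c)\,\lambda^{(L,c)}\,Y_{cK}^{(c,K)}\\
 \times\Bigl[\exp\bigl(Ux+T(\alpha^2)+S_L(L,\alpha)+S_c(c,\alpha)+S_K(K,\alpha)\bigr)\Bigr]_d .
\end{multline}

It is convenient to write $\lambda=e^{-\theta}$, so that $2\sinh k\theta=\lambda^{-k}-\lambda^k$ and $2\cosh k\theta=\lambda^{-k}+\lambda^k$. Let $g\sim h$ mean $g/h=1+O(t^4)$. By Lemma~\ref{lem:one},
\begin{gather*}
 Y\sim1-t^2,\qquad Y_{Lc}\sim1+4t^2,\qquad Y_\kappa\sim1-4t^2,\qquad Y_{LK}\sim Y_{cK}\sim Y_\chi\sim1,\\
 (y_x,y_\alpha,y_L,y_c,y_K)=(-1,-\tfrac12,1,-2,0)\,t^2+O(t^4).
\end{gather*}
Hence $\lambda^{-1}\sim t^{-1}(1-4t^2)$, and
\begin{equation}\label{eq:low}
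\begin{gathered}
 v\sim\frac{1-4t^2}{2t^2}\sim2+\cosh2\theta,\qquad
 U\sim-\frac{1+2t^2}{4t^2}\sim-\frac{v+3}2,\\
 G_\kappa\sim G_\chi^{-1}\sim2S_c\sim\frac{1-5t^2}t\sim2\sinh\theta,\qquad
 S_L\sim-\frac{1-3t^2}{2t}\sim-\cosh\theta,\\
 T=-\tfrac12+O(t^2),\qquad S_K=O(t^3).
\end{gathered}
\end{equation}

\section{Elliptic surfaces}\label{sec:elliptic}

In this section we show that the approximations by $\theta$ and $v$ in \eqref{eq:low} are exact.

\subsection{Twisting by a fibre}
Let $X$ be $X_2$, $X_3$ or $\widehat X_2$. Let $\Sigma$ be the class of the section, so that $(\Sigma^2)=-\chi$ and $(\Sigma,f)=1$. On $\widehat X_2$ we use the pull-backs of $\Sigma$ and $f$. Take
\[
 L=\Sigma+jf-kC,
\]
where $k=0$ on the two minimal surfaces. Fix $k$, an integer $d\ge0$ with $d+k+\kappa$ even, and a class $\alpha$ with $(\alpha,f)=0$. The class $f$ is orthogonal to $K$, to $\alpha$ and to every $c$, so $\Theta$ does not depend on $j$.

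\begin{Lemma}\label{lem:poly}
In this situation $(v-1)J\,\Theta$ is a polynomial in $v$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Nn}, $4N=2j+4\chi-\kappa-k^2-d$. So any given integer $N\ge1$ occurs for some $j$. Replacing $\xi=L+K$ by $\xi+2f$ replaces $N$ by $N+1$.

Take $H=H_0+\ell f$ with $H_0$ ample and $\ell\ge0$. It is ample, since $f$ is nef. The numbers $(K,H)$ and $(c,H)$ do not depend on $\ell$, while $(\xi,H)=(\xi,H_0)+\ell$. Thus for large $\ell$ of the right parity, Theorem~\ref{thm:Moc} applies to both $\xi$ and $\xi+2f$. By \eqref{eq:twist} and \eqref{eq:CT},
\[
 \CT(v^{N+1}J\,\Theta)=\CT(v^NJ\,\Theta).
\]
So the coefficient of $v^{-N}$ in $(v-1)J\,\Theta$ vanishes for every $N\ge1$.
\end{proof}

\subsection{Determination of the series}

\begin{Theorem}\label{thm:series}
We have $Y_{LK}=Y_{cK}=1$, $S_K=0$, and
\begin{gather*}
 v=2+\cosh2\theta,\qquad J=\frac{v-3}{v-1},\qquad G_\kappa=G_\chi^{-1}=2\sinh\theta,\\
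 U=-\frac{v+3}2,\qquad T=-\frac12,\qquad S_L=-\cosh\theta,\qquad S_c=\sinh\theta .
\end{gather*}
\end{Theorem}

\begin{proof}
Two polynomials in $v$ whose difference is $O(t)$ are equal. We combine this remark with Lemma~\ref{lem:poly} and \eqref{eq:low} five times. On $X_3$ and on $\widehat X_2$, note that $\epsilon(c)\SW(c)$ is $1$ for $c=-K$ and $-1$ for $c=K$.

\smallskip
(1) \emph{$X_2$ with $d=0$.} Here $\Theta=G_\chi^2$, and $(v-1)JG_\chi^2=\frac12+O(t^2)$. Hence
\begin{equation}\label{eq:K3}
 (v-1)JG_\chi^2=\tfrac12 .
\end{equation}
From now on Lemma~\ref{lem:poly} says that $\Theta/G_\chi^2$ is a polynomial in $v$.

\smallskip
(2) \emph{$\widehat X_2$ with $d=0$ and $k$ odd.} The polynomial is
\[
 R_k=G_\kappa^{-1}\,Y_{LK}^k\bigl(Y_{cK}\lambda^{-k}-Y_{cK}^{-1}\lambda^k\bigr)
 \sim\frac{\sinh k\theta}{\sinh\theta}.
\]
Since $\sinh3\theta/\sinh\theta=2\cosh2\theta+1=2v-3+O(t^2)$, we find
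\[
 R_{\pm1}=\pm1,\qquad R_{\pm3}=\pm(2v-3).
\]
As a combination of two geometric progressions, $R_k$ satisfies
\[
 R_{k+2}-e_1R_k+e_2R_{k-2}=0,\qquad e_1=2Y_{LK}^2\cosh2\theta,\quad e_2=Y_{LK}^4 .
\]
For $k=1$ and $k=-1$ this says $2v-3=e_1+e_2$ and $1+e_1=(2v-3)e_2$. So $e_2=1$ and $e_1=2v-4$, that is, $Y_{LK}=1$ and $v=2+\cosh2\theta$. Next, $R_1+R_{-1}=0$ becomes $(Y_{cK}-Y_{cK}^{-1})\cosh\theta=0$, so $Y_{cK}=1$. Finally $R_1=1$ gives $G_\kappa=2\sinh\theta$. We record that
\begin{equation}\label{eq:v13}
 v-1=2\cosh^2\theta,\qquad v-3=2\sinh^2\theta .
\end{equation}

\smallskip
(3) \emph{$X_3$ with $d=0$.} The polynomial is $2G_\chi\sinh\theta\sim1$, so it equals $1$. The formula for $J$ now follows from \eqref{eq:K3} and \eqref{eq:v13}.

\smallskip
(4) \emph{$X_2$ with $d=2$.} The polynomial is $Ux+T(\alpha^2)+\frac12S_L^2(L,\alpha)^2$. Take in turn $\alpha=0$, $\alpha=f$, and a class of nonzero square orthogonal to $\Sigma$ and $f$. We see that $U$, $S_L^2$ and $T$ are polynomials in $v$. They differ by $O(t^2)$ from the polynomials $-(v+3)/2$, $\cosh^2\theta$ and $-\frac12$, so they are equal to these. The sign of $S_L$ is fixed by \eqref{eq:low}.

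\smallskip
(5) \emph{$\widehat X_2$ with $d=1$, $\alpha=C$ and $k$ even.} The polynomial is
\[
 \frac{(kS_L-S_K)\sinh k\theta+S_c\cosh k\theta}{\sinh\theta}.
\]
For $k=0$ it is $S_c/\sinh\theta\sim1$, so $S_c=\sinh\theta$. For $k=2$ it is then
\[
 -4\cosh^2\theta+\cosh2\theta-2S_K\cosh\theta=-v-2S_K\cosh\theta .
\]
Thus $S_K\cosh\theta$ is a polynomial in $v$. It is $O(t^2)$, so $S_K=0$.
\end{proof}

\begin{Remarks}
(1) Integrating the formula for $J$ gives $q=(v-1)^2/2v^3$, and then $Y^2=1-1/v$. So $Z$ is known explicitly. The variable $\phi$ of \cite{GNY} is related to ours by $v=\phi^{-4}$, and Theorem~\ref{thm:series} corresponds to \cite[(8.1)]{GNY}.

(2) If $\xi_1=0$, then only $n_1=0$ contributes to $Z$. For $\alpha=x=0$ we get the Segre series $\sum_n(-q)^n\int_{X^{[n]}}s_{2n}((\xi+K)^{[n]})$. In this case Theorem~\ref{thm:series} reproduces Lehn's formula \cite{MOP,Vo}, which is an independent check.
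\end{Remarks}

\section{Computation}\label{sec:comp}

Now $X$ is any $4$-manifold as in the introduction, and $d$ is admissible for $\xi$.

\subsection{The differential}
By Theorem~\ref{thm:series}, formula \eqref{eq:Theta} becomes
\begin{equation}\label{eq:explicit}
 \Theta=(2\sinh\theta)^{-\nu}
 \Bigl[e^{-(v+3)x/2-(\alpha^2)/2-(L,\alpha)\cosh\theta}\;
 \cSW(\alpha\sinh\theta-\theta L)\Bigr]_d .
\end{equation}
This is a rational function of $\lambda$, regular away from $0,\infty,\pm1$. It is invariant under $\lambda\mapsto\lambda^{-1}$ by \eqref{eq:parity}. Under $\lambda\mapsto-\lambda$ it is multiplied by $(-1)^{\nu+d+(L,c)}$, which is $1$ by \eqref{eq:elim}. Hence $\Theta$ is a rational function of $v=2+\frac12(\lambda^2+\lambda^{-2})$, regular away from $3$ and $\infty$. Put
\[
 \Omega^\xi_d=v^{N-1}\,\frac{v-3}{v-1}\,\Theta\,dv .
\]
The constant term in \eqref{eq:CT} is $-\Res_{v=\infty}\Omega^\xi_d$. If $N>0$ there is no pole at $v=0$, and the residue theorem gives
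\begin{equation}\label{eq:residues}
 \Phi^\xi_d=2(-1)^{\chi+1}\Bigl(\Res_{v=1}\Omega^\xi_d+\Res_{v=3}\Omega^\xi_d\Bigr).
\end{equation}

\subsection{Residue at $v=1$}

\begin{Proposition}\label{prop:one}
$2(-1)^{\chi+1}\Res_{v=1}\Omega^\xi_d=[W^\xi]_d$.
\end{Proposition}

\begin{proof}
The residue is $-2\Theta|_{v=1}$. Let $i=\sqrt{-1}$ and evaluate at $\theta=\pi i/2$, where $\cosh\theta=0$ and $\sinh\theta=i$. Since
\[
 \bigl[e^{-2x-(\alpha^2)/2+i(c,\alpha)}\bigr]_d=i^d\bigl[e^{2x+(\alpha^2)/2+(c,\alpha)}\bigr]_d,
\]
we obtain
\[
 \Theta|_{v=1}=2^{-\nu}\sum_c\SW(c)\,i^{(K,K+c)+d-\nu-(L,c)}\bigl[e^{2x+(\alpha^2)/2+(c,\alpha)}\bigr]_d .
\]
The exponent of $i$ equals
\[
 \bigl((K,K)+\kappa+2(K,c)\bigr)+(d-\chi)-(\xi,c).
\]
Modulo $4$, the first bracket is $4(K,K)\equiv0$ and the second is $-(\xi^2)$. So the power of $i$ is $(-1)^{(\xi,\xi+c)/2}$.
\end{proof}

\subsection{Residue at $v=3$}

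\begin{Proposition}\label{prop:three}
Let $H\in H^2(X,\Z)$ have positive square. Suppose that for each $\alpha$ and $x$, the sequence $\Phi^{\xi+4jH}_d$ is bounded as $j\to+\infty$. Then $\Phi^{\xi+4jH}_d=[W^\xi]_d$ for all large $j$, and $\Res_{v=3}\Omega^\xi_d=0$.
\end{Proposition}

\begin{proof}
By \eqref{eq:v13}, a residue at $v=3$ is half the residue of the pull-back at $\theta=0$. By \eqref{eq:explicit}, the pull-back of $3^{-N}\Omega^\xi_d$ is $\theta^{-\nu}d\theta$ times a power series in $\theta$. The class $\xi$ enters this series only through $(v/3)^N$, $e^{-\theta(L,c)}$ and $(L,\alpha)$. So each coefficient is a polynomial in $N$, the numbers $(L,c)$, and $(L,\alpha)$. It follows that, for fixed $\alpha$ and $x$,
\[
 \Res_{v=3}\Omega^{\xi+4jH}_d=3^{N_j}P(j)\qquad(j\in\Z),
\]
where $P$ is a polynomial and $N_j$ is the value of $N$ for $\xi+4jH$.

As $(H^2)>0$, we have $N_j\to+\infty$. Also $W^{\xi+4jH}=W^\xi$. So \eqref{eq:residues} and Proposition~\ref{prop:one} give
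\[
 \Phi^{\xi+4jH}_d=[W^\xi]_d+2(-1)^{\chi+1}\,3^{N_j}P(j)\qquad(j\gg0).
\]
The left hand side is bounded, so $P(j)\to0$, and therefore $P=0$. This proves the first assertion. The second is $P(0)=0$.
\end{proof}

Note that the second assertion holds whatever the sign of $N$ for $\xi$ itself. We apply it to $\xi=K$.

\begin{Proposition}\label{prop:scs}
If $\Res_{v=3}\Omega^K_d=0$ for all $d$ admissible for $K$, then $X$ has superconformal simple type.
\end{Proposition}

\begin{proof}
Here $L=0$, the admissible $d$ are those congruent to $\nu$ modulo $4$, and $N=\chi+(\nu-d)/4$. Suppose that the lowest nonzero homogeneous term $P_r(\alpha)$ of $\cSW(\alpha)$ has degree $r\le\nu-4$. By \eqref{eq:parity} we can write
\[
 \frac{\nu-r}2=2h+2+b,\qquad h\ge0,\quad b\in\{0,1\}.
\]
For $k\ge0$ put $l=b+2k$ and $d=r+2l$. Then $d$ is admissible and $N=\chi+h+1-k$. The coefficient of $x^l$ in \eqref{eq:explicit} has degree $r$ in $\alpha$, so only $P_r$ contributes to it. By \eqref{eq:v13} it is a nonzero constant times $(v+3)^l(v-3)^{-(\nu-r)/2}P_r(\alpha)$. The hypothesis therefore gives
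\[
 \Res_{v=3}\ \frac{v^{\chi+h}(v+3)^b}{(v-1)(v-3)^{2h+1+b}}\;g^k\,dv=0
 \quad\text{for all $k\ge0$},\qquad g=\frac{(v+3)^2}v .
\]
By linearity we may replace $g^k$ by $(g-12)^h=(v-3)^{2h}/v^h$. This yields
\[
 \Res_{v=3}\ \frac{v^\chi(v+3)^b}{(v-1)(v-3)^{1+b}}\,dv=0 .
\]
But this residue is $3^\chi/2$ for $b=0$ and $3^\chi(\chi-1)$ for $b=1$. Neither is zero, because $b_+\ge3$ means $\chi\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume first that Conjecture~\ref{con:GNY} holds for $X$, and choose any $H$ of positive square. For large $j$ we have $\Phi^{\xi+4jH}_d=D^{\xi+4jH}_d=D^\xi_d$. Proposition~\ref{prop:three} gives \eqref{eq:W}. For $\xi=K$ it also gives the hypothesis of Proposition~\ref{prop:scs}. This settles the first case.

Now let $X$ be projective, $H$ ample, and $\xi$ of type $(1,1)$. If $(\xi,H)$ is odd, then Theorem~\ref{thm:Moc} and \eqref{eq:twist} give $\Phi^{\xi+4jH}_d=I^\xi_d$ for large $j$. So by Proposition~\ref{prop:three},
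\begin{equation}\label{eq:odd}
 I^\xi_d=[W^\xi]_d\quad\text{and}\quad\Res_{v=3}\Omega^\xi_d=0\qquad\text{if $(\xi,H)$ is odd}.
\end{equation}
For arbitrary $\xi$ of type $(1,1)$, the class $\xi+C$ on $\widehat X$ has odd degree with respect to $2\ell H-C$, which is ample for large $\ell$. In particular \eqref{eq:odd} applies to the canonical class $K+C$. By Proposition~\ref{prop:scs}, $\widehat X$ has superconformal simple type, and by \S\ref{subsec:scs} so does $X$.

Both sides of \eqref{eq:W} satisfy \eqref{eq:blowup}. By the first relation we may replace $(X,\xi)$ by $(\widehat X,\xi+C)$, and so assume that $(\xi,H)$ is odd. By the second we may pass to the blow-up of \S\ref{subsec:complex}, taking $\ell$ odd there, and so assume in addition that the moduli space has the expected dimension. Then $D^\xi_d=I^\xi_d$, and \eqref{eq:odd} is \eqref{eq:W}.

This covers the classes $\xi$ of type $(1,1)$, which are the ones treated in \cite{GNY}. The others follow from the case $\xi=0$ by two general results. KM-simple type for one $\xi$ implies it for all \cite[Th.~5]{Mu}. It then follows from \cite{KM} that $\mathscr D^\xi(\alpha)=e^{(\alpha^2)/2}\sum_i(-1)^{(\xi,\xi+K_i)/2}\beta_ie^{(K_i,\alpha)}$, with finitely many classes $K_i$ and numbers $\beta_i$ independent of $\xi$. \qed

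\section{Formula in terms of the partition function}\label{sec:Nek}

In \cite{GNY}, Conjecture~\ref{con:GNY} is stated with $Z$ written in terms of Nekrasov's partition function \cite{Nek}. We derive that expression here, following the localization argument of \cite{GNY1,GNY}. The two properties of the partition function which it requires no longer need blow-up equations.

Let $M(2,n)$ be the moduli space of rank $2$ torsion free sheaves $E$ on $\proj^2$ with $c_2=n$, framed along a line $\ell_\infty$. Let $\mathcal V$ be the bundle with fibres $H^1(E(-\ell_\infty))$. A torus acts with tangent weights $\ve_1,\ve_2$ on $\C^2$ and weights $a_1=-a$, $a_2=a$ on the framing. The partition function is
\[
 Z\inst(\ve_1,\ve_2,a,m;\Lambda)=\sum_n\Lambda^{3n}\int_{M(2,n)}\Eu\bigl(\mathcal V\,e^{m-(\ve_1+\ve_2)/2}\bigr),
\]
where the integral is defined by the fixed point formula. The fixed points are pairs $(I_1,I_2)$ of monomial ideals. At such a point the characters of $\mathcal V$ and of the tangent space are
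\[
 \sum_ke^{a_k}\,\shfO/I_k,\qquad
 \sum_{k,l}e^{a_l-a_k}\bigl(\Ext^*_{\C^2}(\shfO,\shfO)-\Ext^*_{\C^2}(I_k,I_l)\bigr).
\]

\begin{Proposition}\label{prop:Nek}
There is an expansion
\[
 \ve_1\ve_2\log Z\inst=F\inst_0+(\ve_1+\ve_2)H\inst+\ve_1\ve_2A\inst+\frac{\ve_1^2+\ve_2^2}3B\inst+\cdots
\]
in nonnegative powers of $\ve_1,\ve_2$. With $\partial=\frac\delta2\partial_a+\frac L2\partial_m+\frac\alpha3\partial_{\log\Lambda}$, we have
\[
 \log Z(s)=\frac x3\,\partial_{\log\Lambda}F\inst_0+\frac12\int_X\partial^2F\inst_0
 +e(X)A\inst+\sigma(X)B\inst ,
\]
where the right hand side is evaluated at $a=m=s/2$ and $\Lambda^3=q/s$. This is an identity of linear functions of the twelve numbers in Proposition~\ref{prop:univ}.
\end{Proposition}

\begin{proof}
Let $X$ be toric, with fixed points $p_i$ and tangent weights $w_i,w'_i$. Lift all classes equivariantly, and write $\gamma|_i$ for the restriction of $\gamma$ to $p_i$. A fixed point of $X^{[n_1]}\times X^{[n_2]}$ consists of a pair of monomial ideals at each $p_i$. Its tangent space plus $\cN$ is the sum over $i$ of the tangent characters above, with $2a=s+\delta|_i$. The two tautological bundles give the sum of the characters $\mathcal Ve^{(s+\xi|_i)/2}$. The class $\bar\mu(\gamma)$ restricts to the sum of the $\gamma|_i$, each multiplied by the total colength at $p_i$. Since $K|_i=-w_i-w'_i$, localization gives
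\begin{equation}\label{eq:local}
 Z(s)=\prod_iZ\inst\Bigl(w_i,w'_i,\frac{s+\delta|_i}2,\frac{s+L|_i}2;\ \Lambda e^{(\alpha+xp)|_i/3}\Bigr),
 \qquad\Lambda^3=\frac qs,
\end{equation}
for the equivariant version of $Z(s)$. Twisting both tautological bundles by an extra character adds a free parameter to the masses.

As $X$ is compact, the left hand side, expanded in $q$, $x$ and $1/s$, has coefficients polynomial in the remaining equivariant parameters. The same holds for its logarithm. Take $\alpha=\delta=0$, and lift $p$ to the class of $p_1$. The coefficient of $x$ in the logarithm is then $\frac13\partial_{\log\Lambda}(w_1w'_1\log Z\inst)$, where $Z\inst$ is the factor at $p_1$. This proves regularity. The form of the expansion follows from the symmetry in $\ve_1,\ve_2$.

Return to general $\alpha$ and $\delta$. Insert the expansion into the logarithm of \eqref{eq:local}, apply the fixed point formula on $X$, and let the equivariant parameters of $X$ tend to zero. We get the asserted formula with one additional term, $-\int_XK\cdot\partial H\inst$. Toric surfaces determine the universal coefficients, so this holds as an identity in the twelve numbers. The additional term is exactly the part which involves $(L,K)$, $(c,K)$ and $(K,\alpha)$. It vanishes because $Y_{LK}=Y_{cK}=1$ and $S_K=0$ by Theorem~\ref{thm:series}.
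\end{proof}

After the substitutions $\delta=L-c$, $(c^2)=\kappa$, $e(X)=12\chi-\kappa$ and $\sigma(X)=\kappa-8\chi$, the formula of Proposition~\ref{prop:Nek} is the exponent in the last factor of \cite[Th.~4.4]{GNY}. The other factors there form the term with $n_1=n_2=0$. Thus that theorem is recovered as well, and the coefficients in \cite[Conj.~4.5]{GNY} are those of \eqref{eq:Phi}.

\end{document}
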